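\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfec}{\textsc{Set Family Edge Cover}}

\title{A short proof of the primal-dual 2-approximation\\ for semi-uncrossable set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Williamson, Goemans, Mihail, and Vazirani gave a primal-dual $2$-approximation algorithm for covering an uncrossable set family by edges, and Nutov proved that it keeps this ratio on the wider class of semi-uncrossable families. Both analyses assign a witness set to each edge of a minimal cover, uncross these sets into a laminar family, and then count degrees in the laminar family. We prove Nutov's theorem without witness sets or laminar families. A one-paragraph induction shows that some member of the family contains exactly one edge-end of the cover. A second such induction deletes that edge and yields the degree bound.
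\end{abstract}

\section{Introduction} \label{s:intro}

Let $V$ be a set of $n$ nodes. An edge {\bf covers} a set $S \subs V$ if exactly one of its endnodes lies in $S$. We write $d_J(S)$ for the number of edges of $J$ that cover $S$, and $d_J(v)$ for the degree of a node $v$. An edge set $J$ is a {\bf cover} of a set family $\FF$ if every member of $\FF$ is covered by an edge of $J$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\underline{\sfec} \\
{\em Input:} A graph $G=(V,E)$, nonnegative costs $c$ on $E$, and a family $\FF$ of subsets of $V$. \\
{\em Output:} A cheapest cover $I \subs E$ of $\FF$.
\end{minipage}}
\end{center}

We assume that $E$ itself covers $\FF$; in particular $\emptyset,V \notin \FF$. The inclusion minimal members of a family are its {\bf cores}. The members of $\FF$ covered by no edge of $J$ form the {\bf residual family} $\FF^J$. As in \cite{WGMV,N}, our only access to $\FF$ is a polynomial time routine that lists the cores of $\FF^J$ for a given $J$.

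The primal-dual approach to this problem began with the $2$-approximation of Agrawal, Klein, and Ravi \cite{AKR} for \textsc{Steiner Forest}, which Goemans and Williamson \cite{GW} generalized to all proper families. Williamson, Goemans, Mihail, and Vazirani \cite{WGMV} obtained the same ratio for {\bf uncrossable} families, those that together with any two members $A,B$ contain both $A \cap B, A \cup B$ or both $A \sem B, B \sem A$. Nutov \cite{N} showed that a weaker condition is enough.

\begin{definition}[\cite{N}]
A family $\FF$ is {\bf semi-uncrossable} if every two members $A,B$ satisfy at least one of the following:
\begin{itemize}
\item $\FF$ contains $A \cap B$ and at least one of $A \cup B$, $A \sem B$, $B \sem A$;
\item $\FF$ contains both $A \sem B$ and $B \sem A$.
\end{itemize}
\end{definition}

\begin{theorem}[Nutov \cite{N}] \label{t:main}
There is a polynomial time $2$-approximation algorithm for {\sfec} on semi-uncrossable families.
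\end{theorem}

Applications to combinations of network design problems can be found in \cite{N}. Our purpose is to give a simpler proof of Theorem~\ref{t:main}. The algorithm is still that of \cite{WGMV}, and the ratio still holds against the optimum of the standard LP-relaxation.

The difficulty of the theorem lies in one inequality: in an inclusion minimal cover $I$, the cores have average degree at most $2$ (Lemma~\ref{l:deg} below). The proofs in \cite{WGMV,N} choose for each $e \in I$ a {\bf witness set}, a member of $\FF$ covered by $e$ and by no other edge of $I$. They show that the witness sets can be made laminar, by a case analysis of how two edges lie relative to two witness sets and an argument that repeated uncrossing terminates. They then count degrees in the laminar family. Laminar witness families also underlie the analyses for classes of pliable families, which give larger ratios; see Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI}, Bansal \cite{B}, and Nutov \cite{N2}. We know of no earlier proof of the inequality that avoids them, even for uncrossable families.

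Our proof replaces all of this by two short inductions on $|I|$.
\begin{itemize}
\item Some member of $\FF$ contains exactly one edge-end of $I$ (Lemma~\ref{l:leaf}). If not, the induction hypothesis supplies two sets in one specific position, and the definition forbids that position.
\item Every node set that meets all members of $\FF$ has average degree below $2$ (Lemma~\ref{l:T}). To see this, we delete the edge just found and move one node of the set across it.
\end{itemize}
Counting by leaves is an old idea. It goes back to the forest argument of \cite{GW}, and the final induction in \cite{N} also removes a core of degree one, which it finds in the laminar family. What is new here is the direct proof that a leaf exists, together with an induction hypothesis that needs no auxiliary family. Lemma~\ref{l:basic} and the reduction of the theorem to Lemma~\ref{l:deg} are known, and we include their proofs for completeness.

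Section~\ref{s:main} contains the entire proof, and Section~\ref{s:concl} relates it to witness families.

\section{Proof of Theorem~\ref{t:main}} \label{s:main}

Throughout, ``minimal'' means inclusion minimal. We write $\FF^e$ for $\FF^{\{e\}}$, and use $+$ and $-$ for adding and removing a single element. The edge sets in the lemmas are arbitrary edge sets on $V$, and need not be contained in $E$.

\begin{lemma} \label{l:basic}
Let $\FF$ be semi-uncrossable.
\begin{enumerate}[(i)]
\item For every edge $e$ the family $\FF^e$ is semi-uncrossable. If $I$ is a minimal cover of $\FF$ and $e \in I$, then $I-e$ is a minimal cover of $\FF^e$.
\item If a core $C$ meets a set $S \in \FF$, then $C \subs S$. Hence distinct cores are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An edge that covers neither $A$ nor $B$ covers none of $A \cap B$, $A \cup B$, $A \sem B$, $B \sem A$. The second claim holds because $J$ covers $\FF^e$ if and only if $J+e$ covers $\FF$.

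(ii) One of $C \cap S$, $C \sem S$ is in $\FF$, and so equals $C$. It is not $C \sem S$, since $C$ meets $S$.
\end{proof}

We present the algorithm of \cite{WGMV} in the standard recursive (local ratio) form; see \cite{BBFR,BR}. Step~2 corresponds to raising the dual variables of the cores by $\eps$, and Step~4 is the reverse delete.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\underline{$\textsc{Cover}(\FF,c)$}
\begin{enumerate}
\item If $\FF=\emptyset$, return $\emptyset$.
\item For each $g \in E$ let $w_g$ be the number of cores of $\FF$ that $g$ covers. \\
Let $\eps=\min\{c_g/w_g : w_g>0\}$, and let $e$ be an edge attaining the minimum.
\item Set $c'=c-\eps w$ and $I'=\textsc{Cover}(\FF^e,c')$.
\item Return $I=I'$ if $I'$ covers $\FF$, and $I=I'+e$ otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

Each call works on a residual family $\FF^J$ of the input, where $J$ is the set of edges chosen so far. The next edge covers a set that $J$ does not cover, so it joins two components of $(V,J)$. Thus there are at most $n$ calls. Each needs only the cores of $\FF^J$ and, for Step~4, those of $\FF^{J \cup I'}$. Since $w_e \in \{1,2\}$, a call at most doubles the common denominator of the costs. The running time is therefore polynomial. The ratio rests on the following statement.

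\begin{lemma} \label{l:deg}
Let $\FF$ be a nonempty semi-uncrossable family with set of cores $\CC$. Then every minimal cover $I$ of $\FF$ satisfies $\sum_{C \in \CC} d_I(C) \leq 2|\CC|-1$.
\end{lemma}

Let us first deduce the theorem. A vector $x \in \mathbb{R}^E_{\geq 0}$ is a {\bf fractional cover} of $\FF$ if for each $S \in \FF$ the edges covering $S$ have total $x$-value at least $1$. We show by induction on the recursion that the output $I$ is a minimal cover, and that $c(I) \leq 2\,c \cdot x$ for every fractional cover $x$. Theorem~\ref{t:main} follows by taking for $x$ the incidence vector of an optimal solution.

The claim is clear if $\FF=\emptyset$. Otherwise $c' \geq 0$, and by induction $I'$ is a minimal cover of $\FF^e$. So $I$ covers $\FF$, no edge of $I'$ can be dropped from $I$, and $e$ is included only if it is needed. Hence $I$ is a minimal cover. As $c'_e=0$ and $x$ is also a fractional cover of $\FF^e$, the induction hypothesis and Lemma~\ref{l:deg} give
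\[
c'(I)=c'(I') \leq 2\,c' \cdot x
\qquad \text{and} \qquad
w(I)=\sum_{C \in \CC} d_I(C) \leq 2|\CC| \leq 2\,w \cdot x \ .
\]
Since $c=c'+\eps w$ and $\eps \geq 0$, we get $c(I) \leq 2\,c \cdot x$.

\medskip

It remains to prove Lemma~\ref{l:deg}. Every edge has two {\bf ends}, one at each of its endnodes. Ends of different edges are counted as different, even when they are at the same node. Given a cover $I$ of $\FF$, a {\bf leaf} is a member of $\FF$ that contains exactly one end of $I$, that is, a set $S \in \FF$ with $\sum_{v \in S} d_I(v)=1$.

\begin{lemma} \label{l:leaf}
If $I$ is a nonempty minimal cover of a semi-uncrossable family $\FF$, then there is a leaf.
\end{lemma}
\begin{proof}
We use induction on $|I|$. The family $\FF$ is nonempty by the minimality of $I$, and if $|I|=1$ then all its members are leaves. Let $|I| \geq 2$ and suppose that there is no leaf. Then every member of $\FF$ contains at least two ends of $I$.

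Fix a core $C$ and an edge $e \in I$ that covers it. By Lemma~\ref{l:basic}(i) and induction, some $A \in \FF^e$ contains exactly one end of $I-e$, say an end of the edge $f$. So $A$ contains an end of $e$ as well, and then it contains both, because $e$ does not cover $A$. In particular $A$ meets $C$, and $C \subs A$ by Lemma~\ref{l:basic}(ii). Now $C$ contains at least two of the three ends in $A$, but only one end of $e$. Hence $f$ covers $C$ too.

The same argument, with $f$ in place of $e$, gives a set $B \in \FF$ with $C \subs B$ that contains both ends of $f$ and exactly one other end. That end must be the end of $e$ in $C$. Denote the ends of $e$ by $e_1,e_2$ and those of $f$ by $f_1,f_2$, where $e_1,f_1$ are the ones in $C$. Then
\[
\text{the ends in $A$ are } e_1,e_2,f_1
\qquad \text{and} \qquad
\text{the ends in $B$ are } e_1,f_1,f_2 \ .
\]
Thus no edge of $I$ covers $A \cup B$, while $A \sem B$ and $B \sem A$ contain just one end each. So none of these three sets is in $\FF$, contradicting semi-uncrossability.
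\end{proof}

\begin{lemma} \label{l:T}
Let $I$ be a minimal cover of a semi-uncrossable family $\FF$, and let $T \subs V$ be a nonempty set that meets every member of $\FF$. Then
\begin{equation} \label{e:T}
\sum_{t \in T} \max\{d_I(t),1\} \leq 2|T|-1 \ .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $I=\emptyset$, the sum is $|T| \leq 2|T|-1$. Otherwise take a leaf, by Lemma~\ref{l:leaf}, and a core $C$ inside it. As $I$ covers $C$, this core is itself a leaf. Let $e=uv$ be the edge of $I$ with $u \in C$ and $v \notin C$. Pick $s \in T \cap C$ and put $T'=(T-s) \cup \{v\}$.

A member of $\FF^e$ that contains $s$ contains $u$ by Lemma~\ref{l:basic}(ii), and so contains $v$. Hence $T'$ meets every member of $\FF^e$. By Lemma~\ref{l:basic}(i) and induction, \eqref{e:T} holds for $I-e$ and $T'$.

Consider how \eqref{e:T} changes when we pass from $I,T$ to $I-e,T'$. The nodes of $C$ have degree at most $1$. So the term of $s$ equals $1$, and deleting $e$ affects no term except possibly that of $v$.
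\begin{itemize}
\item If $v \in T$, the left side drops by at most $2$ and the right side drops by exactly $2$.
\item If $v \notin T$, the term of $s$ is replaced by a term that is at least $1$, and the right side is unchanged.
\end{itemize}
Either way, \eqref{e:T} follows for $I$ and $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:deg}]
In each core $C$ choose a node $t_C$, and move to $t_C$ all ends of $I$ that lie in $C$. By Lemma~\ref{l:basic}(ii), every edge covers the same members of $\FF$ as before. The resulting edge set is thus again a minimal cover of $\FF$ (in particular it has no loops), and $t_C$ has degree $d_I(C)$ in it. Every member of $\FF$ contains a core, so Lemma~\ref{l:T} applies to this cover with $T=\{t_C : C \in \CC\}$ and gives the bound.
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

\section{Concluding remarks} \label{s:concl}

Although we did not need a laminar witness family, Lemma~\ref{l:leaf} produces one with no uncrossing. Take a core $C_1$ that is a leaf, let $e_1$ be its edge, and repeat with $\FF^{e_1}$ and $I-e_1$ until no edge is left. Then $C_i$ is a witness set for $e_i$. For $i<j$, the set $C_j$ belongs to the residual family of which $C_i$ is a core, so $C_i \subs C_j$ or $C_i \cap C_j=\emptyset$.

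Obtaining such a family by an extremal choice takes some care. The arXiv version of \cite{N} selects a witness family of minimum total size, but that family need not be laminar. For a variant of Example~1 of \cite{N}, let $V=Z \cup \{r,s\}$ with $Z=\{z_1,z_2,z_3\}$, and let
\[
\FF=\{\{s\},\ Z,\ \{r,s\},\ Z \cup \{s\}\} \ , \qquad I=\{rs,\ sz_1\} \ .
\]
Here $\FF$ is semi-uncrossable and $I$ is a minimal cover, yet the smallest witness family consists of $Z \cup \{s\}$ and $\{r,s\}$. The lemma stated in \cite{N} is nevertheless correct. It follows from the previous paragraph, and also from the corresponding lemma for pliable families in \cite{BCGI}.

Our argument relies on Lemma~\ref{l:basic}(ii), which can fail for pliable families. It would be interesting to know whether a similar induction can shorten the analyses in \cite{BCGI,B,N2}.

\end{document}
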